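\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global smoothness for the planar Boltzmann and Landau equations
with a non-integrable kinetic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish global existence, uniqueness and smoothness, for large data,
for the spatially homogeneous Boltzmann equation in dimension two with a
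repulsive potential $r^{-k}$, $1/2<k\leq 2/3$. Its kernel contains a factor
$|v-w|^\gamma$ with $\gamma\leq-2$, and these are the only inverse power
laws, in any dimension, for which this factor is not locally integrable. The
same result holds for the planar Landau equation with $-4<\gamma<-2$, which
includes the weak coupling exponent $\gamma=-3$. For $\gamma<-2$ the usual
reaction term becomes a backward fractional diffusion, and the classical
continuation criteria are not available. We replace them by estimates on the
symbol of the collision operator, which show that a bound on the Fisher
information implies smoothness and uniqueness. We obtain this bound by the
method of Guillen--Silvestre and Imbert--Silvestre--Villani. It requires an
inequality on the exact scattering kernel, which had been checked numerically
and which we prove.
\end{abstract}

\medskip
\noindent{\it AMS 2020 subject classifications:} Primary: 35Q20, 35B65;
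Secondary: 82C40, 35A02.

\medskip
\noindent{\it Key words and phrases}. Boltzmann equation without cutoff,
Fisher information, inverse power laws, Landau equation, very soft potentials.

\section{Introduction}

We study a spatially homogeneous gas in the plane, whose particles repel each
other through a potential proportional to $r^{-1/\nu}$, with $0<\nu<2$. Its
velocity distribution solves the Boltzmann equation with a kernel
$|v-w|^\gamma b(\theta)$, where $\gamma=1-2\nu$ and $b(\theta)$ is of order
$|\theta|^{-1-\nu}$. The limiting case $\nu=2$ is the Landau equation with
$\gamma=-3$. For very soft potentials, that is when $\gamma+\nu<0$, the only
global solutions known for large data were for a long time weak ones
\cite{V98}. Guillen and Silvestre \cite{GS} excluded blow-up for the
three-dimensional Landau equation by showing that the Fisher information
decreases, and Imbert, Silvestre and Villani \cite{ISV} extended this
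monotonicity to the Boltzmann equation. Their existence theorem concerns the
dimension $d=3$ and $\gamma>-3$. The regularity theory presented by Villani
in \cite{V25} covers the region $\gamma+\nu\geq-2$, $\gamma\geq-d$. This
region contains all the inverse power laws when $d\geq3$. In the plane, it
leaves out the range $3/2<\nu<2$, as well as the Landau equation.

Our purpose is to construct global smooth solutions in these remaining cases
and to prove their uniqueness. The structure of the equation changes at
$\gamma=-d$. Above this value, the collision operator is the sum of a
diffusion and of the reaction term $cf\,(f*|\cdot|^\gamma)$. The maximum
principle of Silvestre \cite{Sil} and the coupling method of Fournier and
Gu\'erin \cite{FG} both rely on a bound for this convolution. Below it, the
convolution diverges and the reaction term becomes
$cf\,(-\Delta)^{\sigma/2}f$, with $c>0$ and $\sigma=-\gamma-d$. This is a
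diffusion of the wrong sign. Exponents $\gamma\leq-d$ are allowed in the
scaling-critical theory of Chen, Nguyen and Yang \cite{CNY}, but we know of no
global regularity result for large data when $\gamma<-d$.

We work with the Fourier transform, where the cancellations of the divergent
integrals are contained in a single symbol. The collisions with the bulk of
the gas damp the frequency $2^j$ at a rate almost equal to $2^{j\nu}$. If the
solution is bounded in a subcritical Sobolev space, all the other terms,
including the backward diffusion, act at a smaller rate. This gives smoothness,
and then uniqueness. Frequency localization and commutator estimates have been
used for integrable kinetic factors by Alexandre and El Safadi \cite{AE}, by
Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}, and recently by Dong, Guo
and Ji \cite{DGJ}, who reach the critical Sobolev space in dimension three up
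to a logarithm.

In dimension two, the Fisher information controls a subcritical norm. To bound
it we follow \cite{GS} and \cite{ISV}, along a time discretization which
needs no regularity of the solution. The argument requires a quantitative
condition on $b$. For inverse power laws $b$ has no closed form, and such a
condition was verified in \cite{ISV} by numerical computation. We give a proof
for $3/2\leq\nu<2$, starting from the scattering integral.

Section 2 presents the equations and the main results. Section 3 contains the
general estimates on the collision operator. The Fisher information is treated
in Section 4. Smoothness is proved in Section 5, and Section 6 is devoted to
uniqueness and global existence.

\medskip
The letters $c$ and $C$ stand for positive constants, which need not be the
same at each occurrence.

\section{The planar collision equations and the main results}

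\subsection{The planar collision equations}

We identify $\R^2$ with $\mathbb{C}$ and write $\jb v=(1+|v|^2)^{1/2}$. For
two velocities $v,w$ we set $z=v-w$. A collision with deflection angle
$\theta$ transforms them into
$$
v_\theta=\frac{v+w}2+e^{i\theta}\frac z2,\qquad
w_\theta=\frac{v+w}2-e^{i\theta}\frac z2 .
$$
Fix $0<\nu\leq2$. For a function $\Psi$ of class $\mathcal{C}^2$ on
$[-\pi/2,\pi/2]$, let
$$
\cB[\Psi(\theta)]=\frac12\int_{-\pi/2}^{\pi/2}
\bigl(\Psi(\theta)+\Psi(-\theta)-2\Psi(0)\bigr)b(\theta)\,d\theta
\quad\text{if }\nu<2,
$$
and $\cB[\Psi(\theta)]=\Psi''(0)$ if $\nu=2$. We consider the equation
\begin{equation}\label{eq}
\partial_tf(v)=\int_{\R^2}|z|^\gamma\,\cB[f(v_\theta)f(w_\theta)]\,dw,
\qquad f(0)=\fin,
\end{equation}
where the integral is a principal value if $\gamma\leq-3$. For $\nu<2$ this is
the Boltzmann equation. For $\nu=2$ it is the Landau equation
$$
\partial_tf=\frac14\nabla\cdot\int_{\R^2}|z|^\gamma
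\bigl(|z|^2\mathrm{Id}-z\otimes z\bigr)
\bigl(f(w)\nabla f(v)-f(v)\nabla f(w)\bigr)\,dw .
$$
Set $\sigma=-\gamma-2$ and $a_0=\max(0,1+\sigma-\nu)$. Two hypotheses are in
force throughout.

\medskip
(H1): {\it One has $\gamma\leq-2$ and $-2<\gamma+\nu<0$. If $\nu<2$, the
function $b$ is even and $|\theta|^{1+\nu}b(\theta)$ lies between two positive
constants.}

\medskip
(H2): {\it The datum $\fin$ is a probability density with finite moments of
all orders, and $\fin\in H^a(\R^2)$ for a fixed $a\in(a_0,1)$.}

\medskip
\noindent We shall constantly use the resulting inequalities
\begin{equation}\label{expo}
0\leq\sigma<\nu,\qquad \nu-\sigma<2,\qquad \sigma-1\leq a_0<a<1 .
\end{equation}

The main example is the potential $r^{-1/\nu}$, with $3/2\leq\nu<2$. Let
$\rho$ be the impact parameter which produces the deflection
$\theta\in(0,\pi)$, and let $\beta(\theta)=|d\rho/d\theta|$. Adding $\pi$ to
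$\theta$ only exchanges $v_\theta$ and $w_\theta$. Hence, up to a constant
factor, the kernel is given by
\begin{equation}\label{power}
\gamma=1-2\nu,\qquad b(\theta)=\beta(|\theta|)+\beta(\pi-|\theta|).
\end{equation}
In this case, as for the Landau equation with $\gamma=-3$, one has $a_0=0$.

For a test function $\varphi$, put
$\cA\varphi(v,w)=\frac12\cB[\varphi(v_\theta)+\varphi(w_\theta)]$. In the
second derivative with respect to $\theta$, the gradient of $\varphi$ appears
only through $\nabla\varphi(v_\theta)-\nabla\varphi(w_\theta)$. Therefore
\begin{equation}\label{Aphi}
|z|^\gamma|\cA\varphi(v,w)|\leq C|z|^{-\sigma}
\sup_{|x|\leq|v|+|w|}|D^2\varphi(x)|.
\end{equation}
Since $H^a\subset L^{2/(1-a)}$ and $\sigma<1+a$, every probability density $g$
satisfies
\begin{equation}\label{pot}
\sup_v\int|v-w|^{-\sigma}g(w)\,dw\leq C(1+\|g\|_{H^a}).
\end{equation}

\begin{defi}
A weak solution on $[0,T]$ is a family of probability densities
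$f\in\mathcal{C}([0,T];L^1)$, bounded in $H^a$ and with bounded second moment,
such that for all $\varphi\in\mathcal{C}^2_b$ and $t\leq T$,
\begin{equation}\label{weak}
\int f(t)\varphi=\int\fin\varphi+\int_0^t\iint f(s,v)f(s,w)\,|z|^\gamma
\cA\varphi(v,w)\,dv\,dw\,ds .
\end{equation}
It is global if it is defined and has these properties for every $T$.
\end{defi}

\begin{prop}\label{moments}
A weak solution conserves momentum and energy. Each moment
$m_k(t)=\int\jb v^kf(t)$ is bounded on $[0,T]$ in terms of $T$, of
$\sup_t\|f(t)\|_{H^a}$ and of the moments of $\fin$.
\end{prop}

\begin{proof}
Fix a smooth function $0\leq\chi\leq1$, equal to $1$ on the ball $B_1$ and
supported in $B_2$, and set $\chi_R=\chi(\cdot/R)$. Take
$\varphi=\jb v^k\chi_R$ with $k\geq2$ and let $R\to\infty$. By (\ref{Aphi})
and (\ref{pot}), $m_k(t)\leq m_k(0)+C\int_0^tm_{k-2}(s)ds$, and the bounds
follow by induction. The conservation laws follow in the same way by dominated
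convergence, because $\cA$ annihilates $v$ and $|v|^2$.
\end{proof}

\subsection{The main results}

The Fisher information of a nonnegative function is
$I(f)=4\int|\nabla\sqrt f|^2$. To control it when $\nu<2$, we compare $b$ with
the kernel of the fractional Laplacian on $\R/\pi\mathbb{Z}$,
$$
b_\nu(\theta)=\sum_{n\in\mathbb{Z}}|\theta+n\pi|^{-1-\nu}.
$$

(H3): {\it Either $\nu=2$, or there is $c_0>0$ such that $b\geq c_0b_\nu$ and}
\begin{equation}\label{H3}
\gamma^2\int_{-\pi/2}^{\pi/2}b(\theta)\sin^2\theta\,d\theta
<2^{3+\nu/2}c_0\int_{-\pi/2}^{\pi/2}b_\nu(\theta)\sin^2\theta\,d\theta .
\end{equation}

\begin{thm}\label{main}
Assume \textnormal{(H1)} and \textnormal{(H2)}.
\begin{itemize}
\item[\textnormal{(a)}] There is at most one weak solution on $[0,T]$. It is
of class $\mathcal{C}^\infty$ on $(0,T]\times\R^2$, and for all $k\geq0$,
$r>a$ and $0<\mu<\nu$,
\begin{equation}\label{rate}
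\|\jb v^kf(t)\|_{H^r}\leq C\,t^{-(r-a)/\mu},\qquad 0<t\leq T .
\end{equation}
If $\fin$ is a Schwartz function, these norms are bounded on $[0,T]$.
\item[\textnormal{(b)}] If \textnormal{(H3)} also holds, a global weak solution
exists. Its Fisher information is finite for $t>0$ and nonincreasing.
\end{itemize}
\end{thm}

\begin{prop}\label{kernels}
The kernel \textnormal{(\ref{power})} satisfies \textnormal{(H1)} and
\textnormal{(H3)} for every $\nu\in[3/2,2)$.
\end{prop}

\begin{cor}
Let $\fin$ be a probability density with finite moments of all orders, which
belongs to $H^a(\R^2)$ for some $a>0$. The planar Boltzmann equation for the
potential $r^{-k}$, $1/2<k\leq2/3$, and the planar Landau equation with
$\gamma=-3$ each have a unique global weak solution with datum $\fin$. This
solution is smooth and rapidly decreasing for all $t>0$.
\end{cor}

\begin{rem}\label{FisherH}
If $I(f)<\infty$, then $\sqrt f\in H^1(\R^2)$ belongs to every $L^p$ with
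$2\leq p<\infty$. Hence $\nabla f\in L^q$ for $1\leq q<2$, and by Sobolev
embedding $\|f\|_{H^a}$ is bounded in terms of $I(f)$ for every $a<1$. So
\textnormal{(H2)} allows all data with finite Fisher information and moments.
For the Landau equation, Theorem \ref{main} covers the range $-4<\gamma<-2$,
down to the exponent at which the diffusion matrix ceases to be locally
integrable. Data with only finite entropy are not considered here.
\end{rem}

\section{Fourier analysis of the collision operator}

We write $\hat f(\xi)=\int e^{-iv\cdot\xi}f(v)dv$ and
$H^\infty=\bigcap_rH^r$. Choose a smooth radial function $\psi\geq0$, supported
in $B_1$ and normalized so that
$$
|z|^\gamma=\int_0^\infty\lambda^2\psi(\lambda z)\,\lambda^{\sigma-1}d\lambda .
$$
For real functions $g\in L^1\cap L^2$, $f\in L^2$ and $\varphi\in H^\infty$,
define
$$
\cT_\lambda(g,f,\varphi)=\iint g(w)f(v)\,\lambda^2\psi(\lambda z)\,
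\cB[\varphi(v_\theta)]\,dv\,dw .
$$
Set $\zeta_\theta=\frac12(1-e^{-i\theta})\zeta$, so that
$\zeta\cdot v_\theta=\zeta\cdot v-\zeta_\theta\cdot z$. In what follows $\xi$
always denotes $\zeta-\eta$. Plancherel's theorem gives the Bobylev formula
(cf.\ \cite{ADVW})
$$
\cT_\lambda(g,f,\varphi)=(2\pi)^{-4}\iint m_\lambda(\zeta,\eta)\,
\hat g(\eta)\hat f(\xi)\overline{\hat\varphi(\zeta)}\,d\eta\,d\zeta,
\qquad
m_\lambda(\zeta,\eta)=\cB\Bigl[\hat\psi\Bigl(\frac{\eta-\zeta_\theta}\lambda
\Bigr)\Bigr].
$$
We denote by $\cT$, $m$ and $M$ the integrals of $\cT_\lambda$, $m_\lambda$
and $|m_\lambda|$ against $\lambda^{\sigma-1}d\lambda$ on $(0,\infty)$.

\begin{prop}\label{symbol}
One has
$$
M(\zeta,\eta)\leq C|\zeta|^\nu|\eta|^{\sigma-\nu}\ \text{ if }
0<|\eta|\leq|\zeta|,\qquad
M(\zeta,\eta)\leq C|\zeta||\eta|^{\sigma-1}\ \text{ if }|\eta|>|\zeta| .
$$
Moreover, $\int_0^1|m_\lambda(\zeta,\eta)|\lambda^{\sigma-1}d\lambda\leq C$ if
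$|\eta|>2|\xi|$.
\end{prop}

\begin{proof}
Let $x_\theta=\eta-\zeta_\theta$. Its first two derivatives in $\theta$ have
modulus $|\zeta|/2$. Since $\hat\psi$ is a radial Schwartz function,
$|\nabla\hat\psi(x)|\leq C|x|\jb x^{-4}$. Thus, as long as $|x_\theta|$ is
comparable to $|\eta|$,
\begin{equation}\label{second}
|\partial_\theta^2\hat\psi(x_\theta/\lambda)|\leq
C(|\zeta|^2+|\zeta||\eta|)\,\lambda^{-2}\jb{\eta/\lambda}^{-4}.
\end{equation}
As $\sigma<2$, the integral of the right-hand side against
$\lambda^{\sigma-1}d\lambda$ equals
$C(|\zeta|^2+|\zeta||\eta|)|\eta|^{\sigma-2}$.

If $|\eta|>|\zeta|$, then $|\zeta_\theta|\leq|\eta|/\sqrt2$, so (\ref{second})
holds for all $|\theta|\leq\pi/2$. This gives the second bound. If
$|\eta|>2|\xi|$, then $|x_\theta|\geq(|\eta|-|\xi|)/\sqrt2$ and
$|\zeta|\leq2|\eta|$. So (\ref{second}) again holds for all angles, and the
last assertion follows since $\lambda^\sigma\leq1$ on $(0,1)$.

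Suppose now that $\theta_0=|\eta|/|\zeta|\leq1$. Then (\ref{second}) holds for
$|\theta|\leq\theta_0$. These angles contribute at most
$C\theta_0^{2-\nu}|\zeta|^2|\eta|^{\sigma-2}=C\theta_0^{-\nu}|\eta|^\sigma$,
which ends the proof if $\nu=2$. For $\nu<2$ and $|\theta|>\theta_0$, fix
$\sigma'\in(\sigma,\nu)$. Integrating the radial derivative of $\hat\psi$, we
find
\begin{align*}
\int_0^\infty\bigl|\hat\psi(x_\theta/\lambda)-\hat\psi(\eta/\lambda)\bigr|
\lambda^{\sigma-1}d\lambda
&\leq C\Bigl|\int_{|\eta|}^{|x_\theta|}r^{\sigma-1}dr\Bigr|\\
&\leq C|\eta|^\sigma\Bigl(\frac{|x_\theta|^{\sigma'}}{|\eta|^{\sigma'}}
+\frac{|\eta|^{1/2}}{|x_\theta|^{1/2}}\Bigr).
\end{align*}
Let $\theta_1$ minimize $|x_\theta|$ on $[-\pi/2,\pi/2]$. Then
$2|x_\theta|\geq|x_\theta-x_{\theta_1}|\geq c|\zeta||\theta-\theta_1|$, so that
$$
c\,|\theta-\theta_1|/\theta_0\leq|x_\theta|/|\eta|\leq2|\theta|/\theta_0 .
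$$
The integral $\int_{|s|>1}|s|^{-1-\nu}(|s|^{\sigma'}+|s-s_1|^{-1/2})ds$ is
bounded uniformly in $s_1$. Hence these angles also contribute at most
$C\theta_0^{-\nu}|\eta|^\sigma$.
\end{proof}

Take $\varphi(v)=e^{-i\zeta\cdot v}$ in (\ref{weak}), decompose $|z|^\gamma$,
and use for each $\lambda$ the symmetry between $v$ and $w$. We find that a
weak solution satisfies
\begin{equation}\label{fourier}
\partial_t\hat f(\zeta)=(2\pi)^{-2}\int m(\zeta,\eta)\hat f(\eta)\hat f(\xi)\,
d\eta .
\end{equation}
By Proposition \ref{symbol} and (\ref{expo}), the integral converges
absolutely, and it is bounded for $t\leq T$ and bounded $\zeta$.

We next isolate the dissipative part of $\cT$. Define
$$
\Gamma\varphi(v,w)=\tfrac12\cB[(\varphi(v_\theta)-\varphi(v))^2]\geq0,\qquad
D_g(\varphi)=\iint g(w)|z|^\gamma\,\Gamma\varphi(v,w)\,dv\,dw .
$$
The following statement adapts the cancellation lemma and the coercivity
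estimate of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}.

\begin{prop}\label{coercive}
Let $g$ be a probability density with $\|g\|_2+\int|v|^2g\leq X$. For every
real $\varphi\in H^\infty$ and $R\geq1$,
\begin{align}
\cT(g,\varphi,\varphi)&\leq-D_g(\varphi)
+C\int|\eta|^\sigma|\hat g(\eta)|\,|\widehat{\varphi^2}(\eta)|\,d\eta,
\label{cancel}\\
\|\chi_R\varphi\|_{H^{\nu/2}}^2&\leq
C\bigl(R^4D_g(\varphi)+\|\varphi\|_2^2\bigr),\label{coerc}
\end{align}
where $C$ depends only on $X$ and on the kernel.
\end{prop}

\begin{proof}
We have $\varphi(v)\cB[\varphi(v_\theta)]
=\frac12\cB[\varphi^2(v_\theta)]-\Gamma\varphi$, and
$$
\iint g(w)\lambda^2\psi(\lambda z)\cB[\varphi^2(v_\theta)]\,dv\,dw
=(2\pi)^{-2}\int m_\lambda(\eta,\eta)\hat g(\eta)
\overline{\widehat{\varphi^2}(\eta)}\,d\eta .
$$
Since $M(\eta,\eta)\leq C|\eta|^\sigma$, integration in $\lambda$ gives
(\ref{cancel}).

Choose $R_0$, depending on $X$, such that $\int_{B_{R_0}}g\geq1/2$. Let
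$g_0\leq2g$ be the normalized restriction of $g$ to this ball. For
$x\neq0$ and $y\in\R$, consider the points $w\in B_{R_0}$ for which
$x\cdot w-y$ lies within $\delta\min(1,|x|)$ of $2\pi\mathbb{Z}$. They form a
set of area at most $C\delta$, whose $g_0$-measure is at most $C\sqrt\delta$.
Taking $\delta$ small, we get
$$
1-|\hat g_0(x)|^2=\iint g_0(w)g_0(w')\bigl(1-\cos x\cdot(w-w')\bigr)dw\,dw'
\geq c\min(1,|x|^2).
$$
Let $F=\chi_R\varphi$. The maps $v\mapsto v_\theta$ and
$\zeta\mapsto\zeta-\zeta_\theta$ are similarities of ratio $\cos(\theta/2)$.
Hence
\begin{align*}
&(2\pi)^2\iint g_0(w)(F(v_\theta)-F(v))^2dv\,dw\\
&\quad=\int\Bigl(|\hat F(\zeta)|^2+|\hat F(\zeta-\zeta_\theta)|^2
-2\,\mathrm{Re}\,\hat g_0(\zeta_\theta)\hat F(\zeta-\zeta_\theta)
\overline{\hat F(\zeta)}\Bigr)d\zeta\\
&\quad\geq\int(1-|\hat g_0(\zeta_\theta)|^2)|\hat F(\zeta)|^2d\zeta
\geq c\int\min(1,\theta^2|\zeta|^2)|\hat F(\zeta)|^2d\zeta .
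\end{align*}
We integrate against $b$ if $\nu<2$, and we divide by $\theta^2$ and let
$\theta\to0$ if $\nu=2$. In both cases
$$
\|F\|^2_{H^{\nu/2}}\leq C\iint g_0(w)\Gamma F\,dv\,dw+C\|\varphi\|_2^2 .
$$
For $w\in B_{R_0}$, the function $\Gamma F$ vanishes unless
$|z|\leq\sqrt2(2R+R_0)$, because $|v_\theta-w|\geq|z|/\sqrt2$. For such $z$ we
have $1\leq CR^4|z|^\gamma$ and
$\Gamma F\leq2\Gamma\varphi+2\varphi(v)^2\Gamma\chi_R
\leq2\Gamma\varphi+C\varphi(v)^2$. This proves (\ref{coerc}).
\end{proof}

\section{The bound on the Fisher information}

In this section we construct global weak solutions for data with finite Fisher
information, and we prove Proposition \ref{kernels}. The passage to two
particles is due to Guillen and Silvestre \cite{GS}. The use of mixtures of
heat kernels is due to Imbert, Silvestre and Villani \cite{ISV}, and
Lemmas \ref{circle} and \ref{lifted} are the planar form of their argument. We
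include the proofs since the exact constants matter.

\subsection{The two-particle flow}

Let $p_t(\theta)=\sum_n(4\pi t)^{-1/2}e^{-(\theta+n\pi)^2/4t}$ be the heat
kernel of $\R/\pi\mathbb{Z}$. Angular integrals are taken over one period.

\begin{lem}\label{circle}
Let $G$ be smooth, positive and $\pi$-periodic. Put $G_\theta=G(\cdot+\theta)$
and $J(G)=\int G'^2/G$. Then
\begin{gather*}
\int\frac{(G_\theta-G)^2}{G_\theta+G}\leq\frac12\sin^2\theta\,J(G),\\
\int p_t(\theta)\int(G_\theta+G)\Bigl(\frac{G_\theta'}{G_\theta}
-\frac{G'}G\Bigr)^2d\theta\geq2(1-e^{-8t})J(G).
\end{gather*}
\end{lem}

\begin{proof}
Let $u=\sqrt G$. The first integral is at most $2\int(u_\theta-u)^2$. The first
inequality follows by expanding $u$ in Fourier series, since
$|e^{2in\theta}-1|\leq2|n||\sin\theta|$.

In the second one, the weights $G_\theta$ and $G$ give the same contribution,
as $p_t$ is even. At each point, the minimum over $y\in\R$ of
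$\int p_tG_\theta(G'_\theta/G_\theta-y)^2d\theta$ is
$p_t*(G'^2/G)-(p_t*G')^2/(p_t*G)$. The left-hand side is thus at least
$2(J(G)-J(p_t*G))$. The derivative of $J$ along the heat flow is
$-2\int G((\log G)'')^2$, and
$$
\int G((\log G)'')^2=4\int u''^2+\frac43\int\frac{u'^4}{u^2}
\geq16\int u'^2=4J(G).
$$
Hence $J(p_t*G)\leq e^{-8t}J(G)$.
\end{proof}

Under (H3), there are bounded even kernels $b^n\geq0$ and measures $\Pi_n$ on
$(0,\infty)$ such that, for $n$ large,
\begin{equation}\label{approx}
b^n\geq\int p_t\,\Pi_n(dt),\qquad
\gamma^2\int b^n\sin^2\theta\,d\theta\leq4\int(1-e^{-8t})\,\Pi_n(dt).
\end{equation}
To see this, note that $\int p_t\sin^2\theta\,d\theta=(1-e^{-4t})/2$. If
$\nu=2$, take $b^n=np_{1/n}$ and $\Pi_n=n\delta_{1/n}$, and use $\gamma^2<16$.
If $\nu<2$, we have $b_\nu=c_\nu\int_0^\infty p_t\,t^{-1-\nu/2}dt$ for some
$c_\nu>0$. Take
$$
\Pi_n(dt)=c_0c_\nu t^{-1-\nu/2}{\bf 1}_{\{t>1/n\}}dt,\qquad
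b^n=\frac b{c_0b_\nu}\int p_t\,\Pi_n(dt).
$$
Then $b^n$ increases to $b$. By scaling in $t$, the last integral in
(\ref{approx}), multiplied by $4$, converges to the right-hand side of
(\ref{H3}).

In both cases, the operators $\cB_n$ associated with $b^n$ satisfy
$|\cB_n[\Psi]|\leq C\|\Psi''\|_\infty$ and $\cB_n[\Psi]\to\cB[\Psi]$. Set
$\alpha_n=(n^{-2}+|z|^2)^{\gamma/2}$. For a function $F$ on $\R^4$, write
$F_\theta(v,w)=F(v_\theta,w_\theta)$ and
$$
L_nF=\alpha_n\int b^n(\theta)(F_\theta-F)\,d\theta .
$$
The map $(v,w)\mapsto(v_\theta,w_\theta)$ is a linear isometry which preserves
$\alpha_n$. So $L_n$ is symmetric, and bounded on $L^1$ and $L^\infty$. The
semigroup $e^{tL_n}$ preserves positivity, mass, the second moment and the
symmetry $F(v,w)=F(w,v)$.

\begin{lem}\label{lifted}
If \textnormal{(\ref{approx})} holds and $F$ is a symmetric probability density
on $\R^4$, then $I(e^{tL_n}F)\leq I(F)$.
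\end{lem}

\begin{proof}
The functional $I$ is subadditive and lower semicontinuous on $L^1$. By
approximation of $\sqrt F$ in $H^1$, it suffices to consider sums of a
nonnegative symmetric $\mathcal{C}^\infty_c$ function and of
$\varepsilon e^{-|v|^2-|w|^2}$. This class is preserved by the flow, which
leaves the Gaussian unchanged. We may therefore differentiate.

Put $\ell=\nabla\log F$ and $\ell_\theta=\nabla\log F_\theta$. Since
$\int\alpha_nF_\theta|\ell_\theta|^2=\int\alpha_nF|\ell|^2$, the derivative of
$I$ is
\begin{align*}
\int\bigl(2\ell\cdot\nabla L_nF-|\ell|^2L_nF\bigr)
&=\int b^n\int\Bigl(-\alpha_nF_\theta|\ell-\ell_\theta|^2
+2(F_\theta-F)\nabla\alpha_n\cdot\ell\Bigr)d\theta\\
&=\int b^n\int\Bigl(-\frac{\alpha_n}2(F_\theta+F)|\ell-\ell_\theta|^2\\
&\qquad\qquad\qquad
+(F_\theta-F)\nabla\alpha_n\cdot(\ell-\ell_\theta)\Bigr)d\theta .
\end{align*}
The last step averages the angles $\theta$ and $-\theta$, after a change of
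variables. Use the orthonormal coordinates $(v+w)/\sqrt2$ and
$z/\sqrt2=re^{ix}$. The function $\alpha_n$ depends only on $r$, and
$|\partial_r\alpha_n|\leq|\gamma|\alpha_n/r$. Completing the square in the
radial component, we bound the derivative by
$$
\int b^n\int\frac{\alpha_n}{2r^2}\Bigl(\gamma^2
\frac{(F_\theta-F)^2}{F_\theta+F}
-(F_\theta+F)\bigl(\partial_x\log F_\theta-\partial_x\log F\bigr)^2\Bigr)
d\theta .
$$
By symmetry $F$ is $\pi$-periodic in $x$. Lemma \ref{circle} and
(\ref{approx}) show that the integral in $(x,\theta)$ is nonpositive on each
circle.
\end{proof}

\subsection{The discretized equation}

\begin{prop}\label{exist}
Assume \textnormal{(H1)}--\textnormal{(H3)} and $I(\fin)<\infty$. There is a
global weak solution such that $I(f(t))\leq I(\fin)$ for all $t$.
\end{prop}

\begin{proof}
Choose steps $h_n\to0$ with $h_n\|L_n\|^2\to0$, the norm being taken on $L^1$.
Let $g^0=\fin$, and let $g^{l+1}$ be the first marginal of
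$F^{l+1}=e^{h_nL_n}(g^l\otimes g^l)$. The second moment of $g^l$ does not
depend on $l$. By superadditivity of the Fisher information \cite{Car}, which
here follows from the Cauchy--Schwarz inequality, and by Lemma \ref{lifted},
$$
2I(g^{l+1})\leq I(F^{l+1})\leq I(g^l\otimes g^l)=2I(g^l).
$$
By Remark \ref{FisherH}, all the $g^l$ lie in a bounded subset of $H^a$ and in
a compact subset of $L^1$, independent of $n$. If $\cA_n$ is defined from
$\cB_n$ as $\cA$ is from $\cB$, then
$$
\int(g^{l+1}-g^l)\varphi=h_n\iint g^l(v)g^l(w)\,\alpha_n\cA_n\varphi\,dv\,dw
+O\bigl(h_n^2\|L_n\|^2\|\varphi\|_\infty\bigr).
$$
Set $f^n(t)=g^{\lfloor t/h_n\rfloor}$. The bound (\ref{Aphi}) holds for
$\alpha_n\cA_n\varphi$ uniformly in $n$. With (\ref{pot}), it gives
$|\int(f^n(t)-f^n(s))\varphi|\leq C\|\varphi\|_{\mathcal{C}^2}(|t-s|+h_n)$.
By the Arzel\`a--Ascoli argument, a subsequence converges in $L^1$, locally
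uniformly in time, to a continuous curve $f$.

By (\ref{pot}), replacing $f^n$ by $f$ in the collision term produces an error
at most $C\|f^n-f\|_1$. Dominated convergence then yields (\ref{weak}). The
bound on $I$ follows by lower semicontinuity.
\end{proof}

\subsection{The inverse power laws}

We now prove Proposition \ref{kernels}. Let $k=1/\nu\in(1/2,2/3]$. We choose
the unit of length so that the ratio of the potential to the total energy is
$r^{-k}$. If $r_0$ is the distance of closest approach, the deflection is
(cf.\ \cite[\S18]{LL})
$$
\theta=\pi-2\int_{r_0}^\infty\frac{\rho\,dr}{r^2\sqrt{1-\rho^2r^{-2}-r^{-k}}} .
$$
With $u=r_0/r$ and $\tau=r_0^2/\rho^2-1\in(0,\infty)$, this becomes
$$
\rho=\tau^{-\nu}(1+\tau)^{\nu-1/2},\qquad
\theta=2\int_0^1\frac{1-(1+\tau g(u))^{-1/2}}{\sqrt{1-u^2}}\,du,
$$
where $g(u)=(1-u^k)/(1-u^2)\in[k/2,1]$. For $p\geq0$ set
$$
A_p=\int_0^1\frac{1-u^p}{(1-u^2)^{3/2}}\,du=pW(p),\qquad
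W(p)=\int_0^{\pi/2}\sin^py\,dy,
$$
and write $A=A_k$. Since $A_p$ is concave in $p$, with $A_0=0$ and $A_1=1$, we
have $A\geq k$. Let $\mathbb{E}$ be the expectation under the probability
$g(u)du/(A\sqrt{1-u^2})$. Put $x=k\tau/2$ and $H(s)=2/(1+s+\sqrt{1+s})$. Then,
with derivatives taken in $\tau$,
\begin{equation}\label{scatt}
\begin{gathered}
\theta=A\tau\,\mathbb{E}[H(\tau g)],\qquad
\theta'=A\,\mathbb{E}[(1+\tau g)^{-3/2}],\\
-\rho'=\nu\tau^{-\nu-1}(1+2\nu x)^{\nu-3/2}(1+x).
\end{gathered}
\end{equation}
Thus $\beta=-\rho'/\theta'$ is continuous and positive, and
$\theta^{1+\nu}\beta$ has finite positive limits as $\tau\to0$ and
$\tau\to\infty$. This gives (H1).

\begin{lem}\label{lower}
One has $b\geq c_0b_\nu$ with $c_0=\frac{0.95}{1.15}\,\nu A^\nu$.
\end{lem}

\begin{proof}
Analytic continuation of Euler's beta integral gives
$$
\int_0^1\frac{(1-u^k)^2}{(1-u^2)^{5/2}}\,du
=\frac23\bigl((2-k)A_k-(1-k)A_{2k}\bigr).
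$$
Moreover $W'(p)/W(p)=-\int_0^1t^p(1+t)^{-1}dt\geq-1/(2p+1)$, because
$1+t\geq2\sqrt t$. Hence $A_{2k}/A_k\geq2\sqrt{(2k+1)/(4k+1)}\geq3/2$, and so
$\mathbb{E}[g]\leq(1+k)/3$. Since $H(s)\geq(1+3s/4)^{-1}$, Jensen's inequality
yields
$$
\mathbb{E}[H(\tau g)]\geq\Bigl(1+\frac{\nu+1}2x\Bigr)^{-1}.
$$
The function $(1+s)^{3/2}H(s)$ is increasing and $\tau g\geq x$. Therefore
$\tau\theta'\leq\theta\,(1+x)^{-3/2}(1+3x/4)$. Inserting these two bounds in
(\ref{scatt}), we obtain
$$
\frac{\theta^{1+\nu}\beta}{\nu A^\nu}\geq
\frac{(1+2\nu x)^{\nu-3/2}}{(1+\frac{\nu+1}2x)^\nu}\cdot
\frac{(1+x)^{5/2}}{1+3x/4}.
$$
Let $t=3/(2\nu)\leq1$. By H\"older's inequality,
$$
(1+2\nu x)^{1-t}\Bigl(1+\frac54x\Bigr)^t\geq
1+\frac54\Bigl(\frac{8\nu}5\Bigr)^{1-t}x\geq1+\frac{\nu+1}2x,
$$
where we used $1-t\geq(\nu-3/2)/2$ and $\log(8\nu/5)\geq4/5$. We raise this to
the power $\nu$. With $y=x/(4+4x)$, it follows that
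$$
\frac{\theta^{1+\nu}\beta}{\nu A^\nu}\geq
\frac{(1+x)^{5/2}}{(1+5x/4)^{3/2}(1+3x/4)}=\frac1{(1+y)^{3/2}(1-y)}>0.95,
$$
the denominator being maximal at $y=1/5$.

Finally, let $P=1+\nu\geq5/2$ and $0<\theta\leq\pi/2$. Write
$$
b_\nu(\theta)=\sum_{n\geq0}\bigl((n\pi+\theta)^{-P}+(n\pi+\pi-\theta)^{-P}\bigr).
$$
By convexity, the term $n=0$ is at least $2^{P+1}\pi^{-P}$. The sum of the
other terms is at most $\pi^{-P}(1+2\sum_{n\geq2}n^{-5/2})\leq1.69\,\pi^{-P}$.
Since $1.69\cdot2^{-7/2}<0.15$, we get
$b_\nu(\theta)\leq1.15\,(\theta^{-P}+(\pi-\theta)^{-P})$. The lemma follows
from (\ref{power}).
\end{proof}

It remains to check (\ref{H3}). Let $\varepsilon=2-\nu\in(0,1/2]$. By
(\ref{scatt}), $\sin^2\theta\leq\min(1,A^2\tau^2)$. We integrate by parts, use
$1/A\leq\nu$, and bound a convex function by its chord:
\begin{align*}
\int b\sin^2\theta\,d\theta=-2\int_0^\infty\rho'\sin^2\theta\,d\tau
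&\leq4A^\nu\int_0^1y^{1-\nu}(1+\nu y)^{\nu-1/2}dy\\
&\leq\frac{4A^\nu}\varepsilon\cdot
\frac{1+\varepsilon(3-\varepsilon)^{3/2-\varepsilon}}{1+\varepsilon}.
\end{align*}
On the other hand,
$$
\nu\int b_\nu\sin^2\theta\,d\theta=2\int_0^\infty y^{-\nu}\sin2y\,dy
=\frac4\varepsilon\,\Gamma(1+\varepsilon)\,
\frac{2^{-\varepsilon}\cos(\pi\varepsilon/2)}{1-\varepsilon}
\geq\frac4\varepsilon\cdot0.88 .
$$
Indeed, Euler's function exceeds $0.88$ on $[1,2]$. The last fraction equals
$1$ at $\varepsilon=0$ and $\varepsilon=1/2$, and it is log-concave because
$\cos(\pi\varepsilon/2)\leq\pi(1-\varepsilon)/2$.

As $|\gamma|=3-2\varepsilon$, the left-hand side of (\ref{H3}) divided by its
right-hand side is at most
$$
\frac9{16}\cdot\frac{1.15}{0.95\cdot0.88}\,S(\varepsilon)\leq0.78\,S(\varepsilon),
$$
where
$$
S(\varepsilon)=\frac{2^{\varepsilon/2}(1-2\varepsilon/3)^2}{1+\varepsilon}
\bigl(1+\varepsilon(3-\varepsilon)^{3/2-\varepsilon}\bigr).
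$$
The logarithm of the fraction in $S$ is at most
$(\frac12\log2-\frac73)\varepsilon+\varepsilon^2/18\leq-1.95\,\varepsilon$.
We also have
$(3-\varepsilon)^{3/2-\varepsilon}\leq3^{3/2-\varepsilon}e^{-\varepsilon/3}
\leq5.2\,e^{-1.43\varepsilon}$, and $e^{1.43\varepsilon}\leq1+2.1\,\varepsilon$
on $[0,1/2]$ by convexity. Consequently
$$
S(\varepsilon)\leq(1+7.3\,\varepsilon)e^{-3.38\varepsilon}
\leq\frac{7.3}{3.38}\exp\Bigl(\frac{3.38}{7.3}-1\Bigr)<1.27 .
$$
Since $0.78\cdot1.27<1$, Proposition \ref{kernels} is proved.

\section{The smoothness}

Let $f$ be a weak solution on $[0,T]$ with $\|f(t)\|_{H^a}\leq X$. In this
section, constants depend on the kernel, on the exponents involved, and on
upper bounds for $T$, $X$ and the moments of $\fin$.

Let $(\pi_j)_{j\geq0}$ be a smooth radial dyadic partition of unity, with
$\pi_j$ supported in $\{2^{j-1}\leq|\zeta|\leq2^{j+1}\}$ for $j\geq1$. Define
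$$
\hat f_j=\pi_j\hat f,\qquad u_j=\|f_j\|_2,\qquad
U_j^2=\sum_{i\geq\max(j-2,0)}u_i^2 .
$$
From now on we use the equivalent norm $\|f\|_{H^r}^2=\sum_j2^{2jr}u_j^2$. By
Minkowski's inequality and Proposition \ref{moments},
\begin{equation}\label{tails}
\|\jb v^kf_j\|_2\leq C2^j\qquad\text{for every }k\geq0 .
\end{equation}
Fix $0<\kappa<a-a_0$. Then $\kappa<a$ and $\kappa<\nu-\sigma$. Using
$|\hat f|\leq1$ near the origin and the Cauchy--Schwarz inequality elsewhere,
we get
\begin{equation}\label{K}
\int|\eta|^{\sigma-\nu+\kappa}|\hat f(\eta)|\,d\eta\leq C .
\end{equation}

\begin{lem}\label{dyadic}
For any $\delta>0$ and $N'>0$, for all $j\geq0$ and almost all $t$,
$$
\frac d{dt}u_j^2\leq-c\,2^{j(\nu-\delta)}u_j^2+C2^{j(\nu-\kappa)}U_j^2
+C2^{-jN'}.
$$
\end{lem}

\begin{proof}
By (\ref{fourier}), each $u_j^2$ is Lipschitz in time, so we may assume
$j\geq2$. We have $\frac12\frac d{dt}u_j^2=\cT(f,f_j,f_j)+E_j$, where
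$$
E_j=(2\pi)^{-4}\iint m(\zeta,\eta)\bigl(\pi_j(\zeta)-\pi_j(\xi)\bigr)
\hat f(\eta)\hat f(\xi)\overline{\hat f_j(\zeta)}\,d\eta\,d\zeta .
$$
Consider first the region $|\eta|\leq2^{j+2}$. There
$|\pi_j(\zeta)-\pi_j(\xi)|\leq C(2^{-j}|\eta|)^\kappa$, and
Proposition \ref{symbol} gives
$$
M(\zeta,\eta)|\pi_j(\zeta)-\pi_j(\xi)|\leq
C2^{j(\nu-\kappa)}\min(|\eta|,|\xi|)^{\sigma-\nu+\kappa}.
$$
Also $\max(|\eta|,|\xi|)\geq2^{j-2}$. By Young's inequality and (\ref{K}), this
region contributes at most $C2^{j(\nu-\kappa)}U_ju_j$.

In the region $|\eta|>2^{j+2}$, we have $|\xi|\geq2^{j+1}$ and
$M\leq C2^j|\eta|^{\sigma-1}\leq C2^{j(\sigma-a)}|\eta|^a$. The integral in
$\eta$ is thus at most $C2^{j(\sigma-a)}U_j$, while
$\|\hat f_j\|_1\leq C2^ju_j$. Since $1+\sigma-a\leq\nu-\kappa$, we conclude
that $|E_j|\leq C2^{j(\nu-\kappa)}U_j^2$.

The Fourier transform of $f_j^2$ is bounded by $u_j^2$ and supported in
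$B_{2^{j+2}}$. So (\ref{cancel}), (\ref{coerc}) and (\ref{K}) give
$$
\cT(f,f_j,f_j)\leq-cR^{-4}\|\chi_Rf_j\|_{H^{\nu/2}}^2+C2^{j(\nu-\kappa)}u_j^2 .
$$
By duality, $\int\chi_Rf_j^2\leq C2^{-j\nu/2}\|\chi_Rf_j\|_{H^{\nu/2}}u_j$.
With (\ref{tails}), this implies
$$
u_j^2\leq C2^{-j\nu}\|\chi_Rf_j\|^2_{H^{\nu/2}}+C2^{2j}R^{-2k}.
$$
It remains to take $R=2^{j\delta/4}$ and $k$ large.
\end{proof}

\begin{prop}\label{smooth}
Let $r\geq a$, $N\geq0$ and $0<\mu<\nu$. If $\fin\in H^r$, then for $t\leq T$,
$$
\sum_j2^{2jr}(1+t2^{j\mu})^Nu_j(t)^2\leq\|\fin\|_{H^r}^2+Ct .
$$
\end{prop}

\begin{proof}
For $L\geq1$, introduce the truncated weights
$$
\omega_j(t)=\min\bigl(2^{2jr}(1+t2^{j\mu})^N,\ L2^{j(2a-\nu)}\bigr).
$$
The series $\sum_j\omega_j2^{j\nu}u_j^2$ is bounded by $LX^2$, which justifies
the summations below. Uniformly in $L$, we have
$\omega_j'\leq N2^{j\mu}\omega_j$ and
$2^{2a-\nu}\leq\omega_{j+1}/\omega_j\leq C$. As $\kappa<2a$, the sequence
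$\omega_j2^{j(\nu-\kappa)}$ grows at least geometrically. Hence
$$
\sum_j\omega_j2^{j(\nu-\kappa)}U_j^2\leq C\sum_j\omega_j2^{j(\nu-\kappa)}u_j^2 .
$$
Apply Lemma \ref{dyadic} with $\delta<\min(\kappa,\nu-\mu)$ and $N'>2r+N\mu$.
We obtain
\begin{align*}
\sum_j\omega_j(t)u_j(t)^2&\leq\|\fin\|_{H^r}^2+Ct\\
&\quad+\int_0^t\sum_j\omega_ju_j^2
\bigl(N2^{j\mu}+C2^{j(\nu-\kappa)}-c2^{j(\nu-\delta)}\bigr)ds .
\end{align*}
The last factor is negative beyond an index which does not depend on $L$. The
remaining terms are bounded by a constant. We conclude by letting $L\to\infty$.
\end{proof}

We can now prove (\ref{rate}). Choose $r'>r$ and $\mu'\in(\mu,\nu)$ with
$(r'-a)/\mu'=(r-a)/\mu$. Proposition \ref{smooth}, applied with the exponents
$a$, $\mu'$ and $N=2(r-a)/\mu$, gives $u_j(t)\leq C2^{-jr'}t^{-(r-a)/\mu}$. We
may assume that $k$ is an even integer. Then $\jb v^kf_j$ has its spectrum in
the support of $\pi_j$. By H\"older's inequality and (\ref{tails}), for
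$0<\varepsilon<1$,
$$
\|\jb v^kf_j\|_{H^r}\leq C2^{jr}\|\jb v^kf_j\|_2
\leq C2^{j(r+\varepsilon)}u_j^{1-\varepsilon}.
$$
For $\varepsilon$ small, the sum over $j$ gives (\ref{rate}). For a Schwartz
datum, we use instead Proposition \ref{smooth} with $N=0$ and $r$ arbitrary.

In particular, $\hat f(t)$ is rapidly decreasing, locally uniformly in $t>0$.
By Proposition \ref{symbol}, the right-hand side of (\ref{fourier}) comes from
a continuous bilinear map on the space of bounded, rapidly decreasing
functions. Differentiating (\ref{fourier}) repeatedly in time, we find that
$f$ is of class $\mathcal{C}^\infty$ on $(0,T]\times\R^2$.

\section{The uniqueness and the global existence}

\subsection{Proof of the uniqueness}

Let $f$ and $g$ be two weak solutions with the same datum, and let $h=f-g$.
They are Schwartz functions for $t>0$. Because the symbol is singular at
$\eta=0$, the $L^2$ norm of $h$ has to be completed by a norm on the low
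frequencies. With $s=\min(\nu,1)$, set
$$
Y^2=\int_{|\zeta|\leq1}|\zeta|^{-2s}|\hat h(\zeta)|^2d\zeta,\qquad
Z^2=Y^2+\|h\|_2^2 .
$$
We have $|\hat h(\zeta)|\leq C|\zeta|$, and $h(t)$ is bounded in $H^a$ and
tends to $0$ in $L^1$ as $t\to0$. So $Z$ is finite and $Z(t)\to0$. For any
function $k$, write
$$
[k]=\int_{|\eta|\leq1}|\eta|^{\sigma-\nu}|\hat k(\eta)|\,d\eta+\|k\|_2 .
$$
Since $\sigma-\nu+s>-1$, we have $[h]\leq CZ$.

\begin{lem}\label{low}
One has $\frac d{dt}Y^2\leq CZ^2$.
\end{lem}

\begin{proof}
By (\ref{fourier}),
$$
|\partial_t\hat h(\zeta)|\leq\int M(\zeta,\eta)
\bigl(|\hat f(\eta)||\hat h(\xi)|+|\hat h(\eta)||\hat g(\xi)|\bigr)d\eta .
$$
Let $|\zeta|\leq1$. For $|\eta|\leq1$ we have
$|\zeta|^{-s}M\leq C|\eta|^{\sigma-\nu}$, and we use Young's inequality. For
$|\eta|>1$ we have
$|\zeta|^{-s}M\leq C|\eta|^{\sigma-1}\leq C\min(\jb\eta,\jb\xi)^a$, and we use
the Cauchy--Schwarz inequality. The norm of $|\zeta|^{-s}\partial_t\hat h$ in
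$L^2(B_1)$ is therefore at most
$$
C\bigl([f]\,\|h\|_2+[h]\,\|g\|_2+(\|f\|_{H^a}+\|g\|_{H^a})\|h\|_2\bigr)\leq CZ,
$$
which proves the lemma.
\end{proof}

\begin{lem}\label{high}
There is $\Lambda\in L^1(0,T)$ such that $\frac d{dt}\|h\|_2^2\leq\Lambda(t)Z^2$.
\end{lem}

\begin{proof}
Since $a>a_0$, we can choose $p$ and $q$ with
$$
\max(\nu,1+\sigma)<p<a+\nu,\qquad 1<q<a+\nu-\sigma .
$$
We have $\frac12\frac d{dt}\|h\|_2^2=\cT(f,h,h)+\cT(h,g,h)$. With $D=D_f(h)$,
inequality (\ref{cancel}) gives
$$
\cT(f,h,h)\leq-D+C\|f\|_{H^p}\|h\|_2^2 .
$$
Split $\cT=\cT^0+\cT^1$ according to $\lambda<1$ and $\lambda\geq1$. If
$|\eta|\leq2|\xi|$, Proposition \ref{symbol} gives
$M\leq C|\xi|^\nu|\eta|^{\sigma-\nu}$. When moreover $|\eta|>1$, this is at
most $C|\xi|^p|\eta|^{\sigma-p}$, and $|\eta|^{\sigma-p}$ is square integrable
at infinity. If $|\eta|>2|\xi|$, then
$M\leq C|\eta|^{\sigma/2}|\zeta|^{\sigma/2}$, and the symbol of $\cT^0$ is
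bounded. By Young's inequality, for Schwartz functions $k$ and $G$,
\begin{align}
|\cT^0(k,G,k)|&\leq C\|G\|_{H^p}[k]\,\|k\|_2,\label{far}\\
|\cT^1(k,G,k)|&\leq C\|G\|_{H^p}[k]\,\|k\|_2
+C\|G\|_{H^q}\|k\|_{H^{\sigma/2}}^2.\label{near}
\end{align}
In particular $|\cT^0(h,g,h)|\leq C\|g\|_{H^p}Z^2$.

The last term in (\ref{near}) is the backward diffusion. As $D$ degenerates at
large velocities, we must localize before absorbing it. Write
$g=\sum_{i\geq0}g^i$, with $g^0=\chi_1g$ and
$g^i=(\chi_{2^i}-\chi_{2^{i-1}})g$, and let $h^i=\chi_{2^{i+2}}h$. The form
$\cT^1$ only involves velocities with $|v-w|\leq1$, for which
$|v_\theta-v|\leq1$. Hence $\cT^1(h,g^i,h)=\cT^1(h^i,g^i,h^i)$. We have
$$
\|g^i\|_{H^r}\leq C2^{-6i}\|\jb v^6g\|_{H^r},\qquad
[h^i]\leq C\|h^i\|_1+\|h\|_2\leq C2^i\|h\|_2 .
$$
By interpolation and (\ref{coerc}),
$$
\|h^i\|_{H^{\sigma/2}}^2\leq
C2^{4i}\|h\|_2^{2(1-\sigma/\nu)}\bigl(D+\|h\|_2^2\bigr)^{\sigma/\nu}.
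$$
We sum (\ref{near}) over $i$ and use $\sigma<\nu$. This yields
$$
|\cT^1(h,g,h)|\leq D+C\Bigl(1+\|\jb v^6g\|_{H^p}
+\|\jb v^6g\|_{H^q}^{\nu/(\nu-\sigma)}\Bigr)\|h\|_2^2 .
$$
The terms in $D$ cancel. Since $p-a<\nu$ and $q-a<\nu-\sigma$, estimate
(\ref{rate}) with $\mu$ close to $\nu$ shows that all the coefficients are
integrable on $(0,T)$.
\end{proof}

Lemmas \ref{low} and \ref{high} and Gronwall's lemma give $Z=0$. Together with
Section 5, this proves Theorem \ref{main} (a).

\subsection{Proof of the global existence}

Assume (H3). The convolution of $\fin$ with a centered Gaussian of variance
$1/n$ has finite Fisher information. Its moments are bounded uniformly in $n$,
and its $H^a$ norm is at most that of $\fin$. Let $f^n$ be the global solution
with this datum given by Proposition \ref{exist}. It is continuous in $L^1$ and
bounded in $H^{a'}$ for $a<a'<1$, hence continuous in $H^a$.

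Let $X^2=\|\fin\|_{H^a}^2+1$, and let $[0,T_n]$ be the largest subinterval of
$[0,1]$ of this form on which $\|f^n(t)\|_{H^a}\leq X$. On this interval,
Proposition \ref{smooth} with $r=a$ and $N=0$ gives
$\|f^n(t)\|^2_{H^a}\leq X^2-1+Ct$, where $C$ does not depend on $n$. Hence
$T_n\geq T_0=\min(1,1/C)$. The compactness argument of
Proposition \ref{exist}, now with a fixed kernel, provides a weak solution $f$
on $[0,T_0]$ with datum $\fin$.

By part (a), $f(t)$ is a nonnegative Schwartz function for $0<t\leq T_0$. Such
a function has finite Fisher information, because Taylor's formula gives
$|\nabla f(v)|^2\leq Cf(v)\|f\|_{\mathcal{C}^2(B_1(v))}$. We may therefore
continue $f$ beyond $T_0$ by Proposition \ref{exist}, and we obtain a global
weak solution. Finally, let $s\geq0$ be such that $I(f(s))<\infty$. By
uniqueness, $f(s+\cdot)$ is the solution of Proposition \ref{exist} with datum
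$f(s)$. Hence $I(f(t))\leq I(f(s))$ for $t\geq s$, and Theorem \ref{main} (b)
is proved.

\end{document}
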